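\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{eg}[thm]{Example}
\newtheorem*{notation}{Notation}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\adj}{\mathrm{adj}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
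\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}

\title[Descent of adjoint ideals]{A short proof of the descent of adjoint ideals under pure morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14B05; Secondary 14F17, 14F18}

\begin{document}

\begin{abstract}
We give a short proof, entirely in characteristic zero, of the theorem of Takagi and Yamaguchi on adjoint ideals under faithfully flat and pure morphisms. Both cases follow from one statement about linear functionals, which we prove by a single application of relative Kawamata--Viehweg vanishing and of Grothendieck duality. In the pure case, the argument also removes their finite generation assumption on the source and their disjointness assumption on the pulled-back divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An extension of rings $R \hookrightarrow S$ is called \textit{pure} if it remains injective after tensoring with any $R$-module. Faithfully flat extensions have this property, and so does the inclusion of the ring of invariants of a linearly reductive group. Many classes of singularities pass from $S$ to a pure subring. For rings of finite type over $\C$, this was shown by Boutot \cite{Bo} for rational singularities, by Godfrey and Murayama \cite{GM} for Du Bois singularities, and by Schoutens \cite{Sch} for klt singularities when both rings are $\Q$-Gorenstein. Without that assumption one works with singularities of klt type in the sense of de Fernex and Hacon \cite{dFH}. Their descent is due to Braun et al.~\cite{BGLM} for reductive quotients and to Zhuang \cite{Zhu} in general. Ajit and Apsley \cite{AA} recently gave another proof of Zhuang's theorem by reduction modulo $p$.

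Extending a result of Yamaguchi \cite{Yam} on multiplier ideals, Takagi and Yamaguchi proved a descent theorem for the adjoint ideal $\adj_D(X,D+\Gamma)$. This ideal cuts out the locus where $(X,D+\Gamma)$ fails to be of plt type along $D$, and for $D=0$ it is the multiplier ideal $\J(X,\Gamma)$. The definitions are recalled in Section \ref{prelim}.

\begin{thm}[{\cite[Theorem 1.2]{TY}}]\label{TY thm}
Let $f:Y=\Spec S \to X=\Spec R$ be the morphism given by a pure extension of normal domains of finite type over $\C$. On $X$, let $D$ be a reduced divisor and $\Gamma$ an effective $\Q$-Weil divisor sharing no component with $D$. Assume that $\bigoplus_{i \ge 0}\sO_X(\lfloor -i(K_X+D+\Gamma)\rfloor)$ is a finitely generated $\sO_X$-algebra and that $E:=f^{\natural}D$ is reduced.
\begin{enumerate}
\item If $f$ is faithfully flat, then $\adj_E(Y,E+f^*\Gamma) \subseteq \adj_D(X,D+\Gamma)S$.
\item Assume that the components of $E$ are disjoint. Assume also that either $K_X+D+\Gamma$ is $\Q$-Cartier, or $\bigoplus_{i\ge 0}\sO_Y(iB)$ is finitely generated for all reduced divisors $B$ on $Y$. Then $\adj_E(Y,E+f^*\Gamma)\cap R \subseteq \adj_D(X,D+\Gamma)$.
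\end{enumerate}
\end{thm}

The only earlier proof that we know of is the one in \cite{TY}. There, (1) is reduced modulo $p$ to a statement on test ideals along divisors. For (2), these test ideals are described through absolute integral closures, and the description is transported to characteristic zero by ultraproducts and big Cohen--Macaulay algebras. We use none of this theory and no result of \cite{TY}. Instead we deduce both parts from the following statement, in which neither flatness nor purity appears.

\begin{thm}[Theorem \ref{key thm}]\label{intro key}
Let $R \hookrightarrow S$ be any extension of normal domains of finite type over $\C$, and let $D$, $\Gamma$ and $E$ satisfy the assumptions preceding \textup{(1)} in Theorem \ref{TY thm}. Then each $c \in \adj_E(Y,E+f^*\Gamma)$ lies in a finitely generated $R$-submodule $M \subseteq S$ such that
\[
\phi(c) \in \adj_D(X,D+\Gamma) \quad \text{for all } \phi \in \Hom_R(M,R).
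\]
\end{thm}

Theorem \ref{TY thm} follows at once. If $S$ is flat, then $M \hookrightarrow S$ factors through a finite free module, so $c=\sum_i \phi_i(c)s_i$ with $\phi_i \in \Hom_R(M,R)$ and $s_i \in S$. If the extension is pure and $c \in R$, we enlarge $M$ to contain $R$ and take for $\phi$ a retraction, so that $c=\phi(c)$. In particular, \emph{the additional assumptions in \textup{(2)} are unnecessary}. Theorems \ref{flat thm} and \ref{pure thm} give these conclusions for non-affine varieties and in the presence of an ideal $\ba^t$, as in \cite[Sections 7 and 8]{TY}.

The idea of the proof is already visible when $D=\Gamma=0$, $X$ is Gorenstein with $K_X=0$, and $Y$ is $\Q$-Gorenstein. Take log resolutions $W \to X$ and $\rho:Z \to Y$ such that $Z$ maps to $W$. For $c \in \J(Y)$, local vanishing gives a morphism
\[
\bR\Gamma(W,\sO_W) \to \bR\Gamma(Z,\sO_Z) \xrightarrow{\ c\ } \bR\Gamma(Z,\sO_Z(\lceil K_Z-\rho^*K_Y\rceil))=\J(Y) \subseteq S.
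\]
Its source has finitely generated cohomology over $R$, so it factors through a finitely generated submodule $M \subseteq S$. Composing with $\phi:M \to R$ produces an element of
\[
\Hom_{D(R)}(\bR\Gamma(W,\sO_W),R)=H^0(W,\sO_W(K_W))=\J(X),
\]
and this element is $\phi(c)$. In general we run the same argument with suitably twisted line bundles, over the small modification $X'$ of $X$ on which $K_X+D+\Gamma$ becomes $\Q$-Cartier. The source $Y$ needs no small modification, because the vanishing theorem can be applied over $Y\times_X X'$.

Several of the ideas come from earlier work. Playing vanishing on the source against duality on the target is the method of Boutot \cite{Bo} and Kov\'acs \cite{Kov}. The last displayed formula is well known; see for instance \cite[Section 2]{RS}. Passing to $X'$, extending a splitting from a big open subset, and discarding divisors contracted by $f$ are ideas of Zhuang \cite{Zhu}, who needs finite generation on $Y$ to implement them. Theorem \ref{intro key} is close in spirit to McDonald's description \cite{Mc} of multiplier ideals by linear functionals on canonical modules of alterations, and a finitely generated submodule of $S$ plays a similar role in \cite{AA}. What we add is the common formulation of the flat and pure cases, and the choice of the divisor \eqref{def N}, which lets one vanishing theorem handle all the boundary terms.

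\begin{notation}
Varieties are irreducible and quasi-projective over $\C$, and resolutions are projective. On birational varieties, canonical divisors are defined by the same rational top form. For a Weil divisor $G$ on a normal variety $X$, we view $\sO_X(G)$ inside the function field $\C(X)$, and $G_W$ denotes the strict transform of $G$ on a model $W$. We write $D(X)$ for the derived category of $\sO_X$-modules.
\end{notation}

\section{Preliminaries}\label{prelim}

In this section, we fix the definitions and record three standard lemmas.

\subsection{Adjoint ideal sheaves}
By a \textit{triple} $(X,D+\Gamma,\ba^t)$ we mean a normal variety $X$, a reduced divisor $D$, an effective $\R$-Weil divisor $\Gamma$, a nonzero ideal sheaf $\ba$ and a real number $t \ge 0$, such that no component of $D$ lies in the support of $\Gamma$ or in the zero locus of $\ba$. We omit $\ba^t$ when $\ba=\sO_X$.

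\begin{defn}[cf.~\cite{dFH}, {\cite[Section 2]{TY}}]\label{adj def}
Let $(X,D+\Gamma,\ba^t)$ be a triple.
\begin{enumerate}
\item Assume that $K_X+D+\Gamma$ is $\R$-Cartier. Let $\mu:W \to X$ be a log resolution of the triple with $D_W$ smooth, and write $\ba\sO_W=\sO_W(-F)$. The ideal sheaf
\[
\adj_D(X,D+\Gamma,\ba^t):=\mu_*\sO_W(K_W+D_W-\lfloor \mu^*(K_X+D+\Gamma)+tF\rfloor)
\]
does not depend on $\mu$.
\item In general, $\adj_D(X,D+\Gamma,\ba^t)$ is the sum of the ideals $\adj_D(X,D+\Gamma+\Delta,\ba^t)$ over all effective $\R$-Weil divisors $\Delta$ sharing no component with $D$ for which $K_X+D+\Gamma+\Delta$ is $\R$-Cartier. This agrees with (1) when (1) applies.
\end{enumerate}
\end{defn}

For the descent theorems, the triple on the target will be of the following kind.

\begin{setting}\label{setting X}
Let $(X,D+\Gamma,\ba^t)$ be a triple such that $\Gamma$ is a $\Q$-divisor and the $\sO_X$-algebra $\bigoplus_{i\ge 0}\sO_X(\lfloor -i(K_X+D+\Gamma)\rfloor)$ is finitely generated. (The latter is automatic if $K_X+D+\Gamma$ is $\Q$-Cartier.) By \cite[Lemma 6.2]{KM}, there is a small projective birational morphism $\nu:X' \to X$, with $X'$ normal, such that the strict transform $A$ of $K_X+D+\Gamma$ is $\Q$-Cartier and $-A$ is $\nu$-ample. Fix a log resolution of the triple that factors as
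\[
\mu: W \xrightarrow{\ \pi\ } X' \xrightarrow{\ \nu\ } X
\]
and for which $D_W$ is smooth. Write $\ba\sO_W=\sO_W(-F)$ and put
\[
L:=\lfloor \pi^*A+tF\rfloor-D_W.
\]
\end{setting}

The next lemma is the usual construction of a general boundary (cf.~\cite[Theorem 5.4]{dFH} and \cite[Lemma 7.2]{TY}).

\begin{lem}\label{bertini}
In Setting \ref{setting X}, we have $\mu_*\sO_W(K_W-L) \subseteq \adj_D(X,D+\Gamma,\ba^t)$.
\end{lem}

\begin{proof}
Choose an integer $m \ge 2$ and a Cartier divisor $C$ on $X$ such that $\nu^*C-mA$ is a very ample Cartier divisor. Let $H \sim \nu^*C-mA$ be a general hyperplane section and put $\Delta=\frac{1}{m}\nu_*H$. Then $m(K_X+D+\Gamma+\Delta)\sim C$ is Cartier, and
\[
\mu^*(K_X+D+\Gamma+\Delta)=\pi^*A+\tfrac{1}{m}\pi^*H.
\]
By Bertini's theorem, $\pi^*H$ is reduced and shares no component with $\pi^*A$, $F$, $D_W$ or the exceptional divisor of $\mu$, and $\mu$ is a log resolution of $(X,D+\Gamma+\Delta,\ba^t)$. As $m \ge 2$, adding $\frac1m\pi^*H$ does not change the round-down of $\pi^*A+tF$. Hence $\mu_*\sO_W(K_W-L)=\adj_D(X,D+\Gamma+\Delta,\ba^t)$.
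\end{proof}

\subsection{Pullback of divisors}
Let $f:Y \to X$ be a dominant morphism of normal varieties. For a prime divisor $P$ on $Y$ and a nonzero ideal sheaf $\mathfrak{b}$ on $X$, let $v_P(\mathfrak{b})$ be the order of $\mathfrak{b}\sO_Y$ along $P$. For a reduced divisor $D$ and an effective $\Q$-Weil divisor $\Gamma$ on $X$, one sets, following \cite{dFH} and \cite{TY},
\[
f^{\natural}D=\sum_P v_P(\sO_X(-D))P, \qquad f^*\Gamma=\sum_P \Bigl(\inf_m \frac{v_P(\sO_X(-m\Gamma))}{m}\Bigr)P,
\]
where $m$ ranges over the positive integers with $m\Gamma$ integral. We only need to know that $f$ maps the support of $f^{\natural}D$ into $D$, and that both operations are the ordinary pullback over the smooth locus of $X$.

\subsection{Vanishing and duality}
We use the relative Kawamata--Viehweg vanishing theorem for birational morphisms, for which bigness is automatic.

\begin{thm}[{\cite[Theorem 1-2-3]{KMM}; see \cite[Section 3.2]{Fu} for $\R$-divisors}]\label{KV}
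Let $\sigma:Z \to T$ be a projective birational morphism of varieties with $Z$ smooth, and let $N$ be a $\sigma$-nef $\R$-divisor with simple normal crossing support. Then $R^i\sigma_*\sO_Z(K_Z+\lceil N\rceil)=0$ for all $i>0$.
\end{thm}

\begin{lem}\label{duality}
Let $\pi:W \to V$ be a resolution of a normal variety and let $L$ be a divisor on $W$. Let $\beta:\bR\pi_*\sO_W(L) \to \sO_V(K_V)$ be a morphism in $D(V)$ whose stalk at the generic point is multiplication by $b \in \C(V)$. Then $b \in H^0(W,\sO_W(K_W-L))$.
\end{lem}

\begin{proof}
Let $d=\dim V$ and let $\omega_V^{\bullet}$ be the normalized dualizing complex. Its lowest cohomology sheaf is $\sO_V(K_V)$, in degree $-d$, so there is a natural morphism $\iota:\sO_V(K_V) \to \omega_V^{\bullet}[-d]$. Grothendieck duality \cite[Chapter III, Theorem 11.1]{RD} says that the trace map induces a bijection
\[
\Hom_W(\sO_W(L),\sO_W(K_W)) \xrightarrow{\ \sim\ } \Hom_{D(V)}(\bR\pi_*\sO_W(L),\omega_V^{\bullet}[-d]).
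\]
At the generic point, both $\iota$ and the trace map are the identity. Therefore the map $\sO_W(L) \to \sO_W(K_W)$ corresponding to $\iota\circ\beta$ is multiplication by $b$.
\end{proof}

\begin{lem}\label{colimit}
Let $V$ be a variety and let $\mathcal{C} \in D(V)$ have bounded coherent cohomology. Then $\Hom_{D(V)}(\mathcal{C},-)$ commutes with filtered colimits of quasi-coherent sheaves.
\end{lem}

\begin{proof}
By truncation and the five lemma, it is enough to treat the functors $\Ext^n(\mathcal{F},-)$ with $\mathcal{F}$ coherent. The functors $\mathcal{E}xt^q(\mathcal{F},-)$ commute with filtered colimits because $\mathcal{F}$ locally has a resolution by finite free modules. So do the functors $H^p(V,-)$, because $V$ is Noetherian. We conclude by the local-to-global spectral sequence.
\end{proof}

\section{Images of adjoint ideals under linear functionals}

In this section, we prove Theorem \ref{intro key} in the following generality.

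\begin{setting}\label{setting f}
Let $(X,D+\Gamma,\ba^t)$ be as in Setting \ref{setting X}, and let $f:Y \to X$ be a dominant morphism from a normal variety. Put $E=f^{\natural}D$ and assume that $(Y,E+f^*\Gamma,(\ba\sO_Y)^t)$ is a triple.\footnote{That is, $E$ is reduced and has no component in the support of $f^*\Gamma$ or in the zero locus of $\ba\sO_Y$. The second condition is needed for the adjoint ideal on $Y$ to be defined, and is thus implicit in Theorems \ref{TY thm} and \ref{intro key}. It is automatic when $f$ is flat.} We abbreviate
\[
\sI_X=\adj_D(X,D+\Gamma,\ba^t), \qquad \sI_Y=\adj_E(Y,E+f^*\Gamma,(\ba\sO_Y)^t).
\]
\end{setting}

\begin{thm}\label{key thm}
In Setting \ref{setting f}, let $X_0=\Spec R \subseteq X$ and $Y_0=\Spec S \subseteq f^{-1}(X_0)$ be nonempty affine open subsets. Then each $c \in H^0(Y_0,\sI_Y)$ lies in a finitely generated $R$-submodule $M \subseteq S$ such that $\phi(c) \in H^0(X_0,\sI_X)$ for all $\phi \in \Hom_R(M,R)$.
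\end{thm}

\begin{proof}
If $M_1$ and $M_2$ work for $c_1$ and $c_2$, then $M_1+M_2$ works for $c_1+c_2$. By Definition \ref{adj def} (2), we may thus assume that $c$ is a nonzero section over $Y_0$ of $\adj_E(Y,\Theta,(\ba\sO_Y)^t)$, where $\Theta=E+f^*\Gamma+\Delta$, $\Delta \ge 0$, and $K_Y+\Theta$ is $\R$-Cartier. By Lemma \ref{bertini}, it suffices to find $M$ such that every $\phi(c)$ is a section of $\mu_*\sO_W(K_W-L)$ over $X_0$. For this purpose we may restrict all the data to $X_0$ and $Y_0$. So we assume that $X=\Spec R$ and $Y=\Spec S$.

Write $E=E_0+E_1$, where $E_0$ is the sum of the components that dominate a component of $D$. Then $\overline{f(E_1)}$ has codimension at least two in $X$. Take a log resolution $\rho:Z \to Y$ of $(Y,\Theta,(\ba\sO_Y)^t)$, with $E_Z$ smooth, such that $f$ lifts to a morphism $g:Z \to W$ and the fractional ideal $\sO_Y(E_1)$ generates an invertible sheaf $\sO_Z(B)$. Put $h=\pi\circ g$.
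\[
\xymatrix{
Z \ar[r]^{g} \ar[d]_{\rho} & W \ar[r]^{\pi} & X' \ar[d]^{\nu} \\
Y \ar[rr]^{f} & & X
}
\]
The divisor $B$ is effective because $1 \in \sO_Y(E_1)$, it is base point free because $Y$ is affine, and $\rho_*B=E_1$. We define
\begin{equation}\label{def N}
N:=h^*A-\rho^*(K_Y+\Theta)+B, \qquad \sN:=\sO_Z(K_Z+\lceil N\rceil).
\end{equation}
Blowing up $Z$ further replaces $N$ by its pullback, so we may assume that $N$ has simple normal crossing support.

\medskip
\noindent\textit{Step 1. Multiplication by $c$ maps $\sO_Z(g^*L)$ into $\sN$.}

Since $\mu$ is an isomorphism over the generic points of $D$, the morphism $g$ maps $(E_0)_Z$ into $D_W$. Together with $B \ge (E_1)_Z$, this gives $g^*D_W+B \ge E_Z$. By the definition of $L$, we also have $h^*A+tg^*F \ge g^*L+g^*D_W$. Setting $G=\rho^*(K_Y+\Theta)+tg^*F$, we obtain
\[
N=h^*A+tg^*F+B-G \ge g^*L+E_Z-G.
\]
As $\ba\sO_Z=\sO_Z(-g^*F)$, the assumption on $c$ reads $\Div_Z c+K_Z+E_Z-\lfloor G\rfloor \ge 0$. Hence
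\[
\Div_Z c+K_Z+\lceil N\rceil \ge \Div_Z c+K_Z+g^*L+E_Z-\lfloor G\rfloor \ge g^*L.
\]

\medskip
\noindent\textit{Step 2. We have $R^ih_*\sN=0$ for all $i>0$.}

Let $T$ be the image of the projective morphism $(\rho,h):Z \to Y\times_X X'$. The induced morphism $\sigma:Z \to T$ is birational, since $\rho$ factors through it. The first two terms of $N$ are pulled back from $T$ and the third is base point free, so $N$ is $\sigma$-nef. By Theorem \ref{KV}, $R^i\sigma_*\sN=0$ for $i>0$. The claim follows because $f$ is affine, and hence so is the projection $T \to X'$.

\medskip
\noindent\textit{Step 3. Comparison of $h_*\sN$ with $S$.}

Choose a smooth open subset $U \subseteq X \setminus \overline{f(E_1)}$, with complement of codimension at least two in $X$, over which $\nu$ is an isomorphism. Let $j:U \hookrightarrow X'$ be the resulting open immersion. Since $\nu$ is small, $X' \setminus U$ also has codimension at least two. For an $R$-module $M$, put
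\[
\Phi(M):=j_*\bigl(\widetilde{M}|_U \otimes \sO_U(K_U)\bigr).
\]
This is a quasi-coherent sheaf on $X'$ with generic stalk $M\otimes_R \C(X)$. The functor $\Phi$ commutes with filtered colimits, and $\Phi(R)=\sO_{X'}(K_{X'})$ by normality.

On $f^{-1}(U)$, the divisor $E_1$ vanishes and $E+f^*\Gamma$ is the ordinary pullback of $D+\Gamma$. Thus, on this open set,
\[
\rho_*(K_Z+N)=K_Y+(f^*K_U+E+f^*\Gamma)-(K_Y+\Theta)=f^*K_U-\Delta \le f^*K_U.
\]
The right hand side is an integral divisor, so the inequality persists after rounding up. Therefore $\rho_*\sN \subseteq \sO_Y(f^*K_U)$ on $f^{-1}(U)$. By the projection formula, $(h_*\sN)|_U \subseteq \widetilde{S}|_U\otimes\sO_U(K_U)$ as subsheaves of $\C(Y)$, and we get an inclusion $h_*\sN \subseteq \Phi(S)$.

\medskip
\noindent\textit{Step 4. Conclusion.}

The natural map $\sO_W(L) \to \bR g_*\sO_Z(g^*L)$ and the three previous steps give a morphism
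\[
\alpha:\ \bR\pi_*\sO_W(L) \to \bR h_*\sO_Z(g^*L) \xrightarrow{\ c\ } \bR h_*\sN = h_*\sN \subseteq \Phi(S)
\]
in $D(X')$. Its generic stalk is the map $\C(X) \to S\otimes_R\C(X)$ sending $1$ to $c$. The module $S$ is the filtered union of its finitely generated $R$-submodules containing $c$. By Lemma \ref{colimit}, there is such a submodule $M$ for which $\alpha$ factors through a morphism $\alpha_M:\bR\pi_*\sO_W(L) \to \Phi(M)$. Since $M\otimes_R\C(X)$ injects into $S\otimes_R\C(X)$, the generic stalk of $\alpha_M$ also sends $1$ to $c$. For any $\phi \in \Hom_R(M,R)$, the composite
\[
\bR\pi_*\sO_W(L) \xrightarrow{\ \alpha_M\ } \Phi(M) \xrightarrow{\ \Phi(\phi)\ } \Phi(R)=\sO_{X'}(K_{X'})
\]
is therefore generically multiplication by $\phi(c)$. By Lemma \ref{duality}, $\phi(c)$ is a global section of $\sO_W(K_W-L)$, as required.
\end{proof}

\section{Descent along flat and pure morphisms}

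In this section, we deduce the two parts of Theorem \ref{TY thm}, beginning with the flat case.

\begin{thm}\label{flat thm}
In Setting \ref{setting f}, if $f$ is flat, then
\[
\adj_E(Y,E+f^*\Gamma,(\ba\sO_Y)^t) \subseteq \adj_D(X,D+\Gamma,\ba^t)\,\sO_Y.
\]
\end{thm}

\begin{proof}
Let $X_0=\Spec R$, $Y_0=\Spec S$, $c$ and $M$ be as in Theorem \ref{key thm}. By Lazard's theorem \cite[Tag 058G]{Sta}, the flat $R$-module $S$ is a filtered colimit of finite free modules. Since $M$ is finitely presented, its inclusion into $S$ factors as
\[
M \xrightarrow{(\phi_1,\dots,\phi_n)} R^n \xrightarrow{(s_1,\dots,s_n)} S.
\]
Hence $c=\sum_i\phi_i(c)s_i \in H^0(X_0,\sI_X)S$. The open sets $Y_0$ of this kind cover $Y$, so the assertion follows.
\end{proof}

Following \cite[Appendix]{Zhu}, a morphism $f:Y \to X$ is called \textit{pure} if above every $x \in X$ there is a point $y \in Y$ for which $\sO_{X,x} \to \sO_{Y,y}$ is pure. For affine varieties this is equivalent to the purity of the ring extension \cite[Lemma 2.2]{HH}. We also recall that a Noetherian pure subring of a ring is a direct summand of every finitely generated submodule containing it \cite[Corollary 5.3]{HR}.

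\begin{thm}\label{pure thm}
In Setting \ref{setting f}, if $f$ is pure, then
\[
f_*\adj_E(Y,E+f^*\Gamma,(\ba\sO_Y)^t) \cap \sO_X \subseteq \adj_D(X,D+\Gamma,\ba^t).
\]
\end{thm}

\begin{proof}
Let $c$ be a section of the left hand side near $x \in X$, and choose $y$ above $x$ with $\sO_{X,x} \to \sO_{Y,y}$ pure. Take affine neighborhoods $X_0=\Spec R$ of $x$ and $Y_0=\Spec S \subseteq f^{-1}(X_0)$ of $y$ with $c \in R \cap H^0(Y_0,\sI_Y)$, and let $\p \subset R$ be the prime ideal of $x$. The map $R_\p \to S\otimes_R R_\p$ is pure, because its composite with $S\otimes_R R_\p \to \sO_{Y,y}$ is.

Let $M$ be given by Theorem \ref{key thm}. Enlarging $M$ preserves its defining property, so we may assume that $R \subseteq M$. Then $R_\p \hookrightarrow M_\p$ splits, and clearing denominators gives $\phi \in \Hom_R(M,R)$ with $\phi(1) \notin \p$. Since $c\,\phi(1)=\phi(c) \in H^0(X_0,\sI_X)$, we conclude that $c \in (\sI_X)_x$.
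\end{proof}

Taking $\ba=\sO_X$ in Theorems \ref{flat thm} and \ref{pure thm} proves Theorem \ref{TY thm}. We end with a case of Theorem \ref{pure thm} that lies outside the hypotheses of Theorem \ref{TY thm} (2). The ring extension is one considered in \cite{TY}.

\begin{eg}
Let $S=\C[x,y,z]$ and $R=\C[xy^2,xyz,xz^2]$, the ring of invariants for the $\C^{\times}$-action with weights $(2,-1,-1)$. Then $X$ is a quadric cone. Let $\m$ be the ideal of its vertex, and let $D=\Div_X(xyz)$ be its toric boundary. The divisor $E$ is the union of the three coordinate planes, which are not disjoint, and $E_1=\{x=0\}$ is contracted to the vertex. Both pairs are toric, and
\[
\adj_E(Y,E)=(xy,yz,zx), \qquad \adj_D(X,D)=\m.
\]
Thus equality holds in Theorem \ref{pure thm}. On the other hand, $xy \notin \m S$, so flatness cannot be replaced by purity in Theorem \ref{flat thm}.
\end{eg}

\end{document}
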